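\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ch}{\vee}
\DeclareMathOperator{\Det}{Det}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[The Binet-Cauchy theorem in boundary format]{A short proof of the
Binet-Cauchy theorem for hyperdeterminants of boundary format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

For square matrices of the same size, the Binet-Cauchy theorem gives
$\det(AB)=\det(A)\det(B)$. Dionisi and Ottaviani \cite[Theorem 4.2]{DO}
extended it to multidimensional matrices of boundary format: the
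hyperdeterminant of a convolution $A\ast B$ is a power of $\Det(A)$ times a
power of $\Det(B)$ (see Theorem \ref{binet} below, and also the survey
\cite[Theorem 6.10]{O}). This paper gives a shorter and more elementary proof,
which assumes no result about hyperdeterminants.

The idea is to read a matrix as a multilinear map, so that convolution becomes
substitution. Then $\Det(A\ast B)$ can vanish only where $\Det(A)\Det(B)$ does,
and the formula follows by comparing degrees. For this we must know that $\Det$,
defined as the determinant of a linear map $\partial_A$, is irreducible and
vanishes exactly on the degenerate matrices (Theorem \ref{eq}). We obtain this
by Lagrange interpolation on the factorizations of a polynomial with simple
roots (Lemma \ref{lagrange}).

The proof in \cite{DO} factors $\partial_{A\ast B}$ in terms of $\partial_A$ and
$\partial_B$. The factorization takes the variables in the order opposite to
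that of the definition, so it needs to know that $\det\partial_A$ does not depend
on the order. This is deduced from \cite[Theorem 3.1]{DO}, which is proved with a
kernel bundle, the exterior powers of an exact sequence and the K\"unneth
formula. Here the factorization and all the cohomology disappear. We keep from
\cite{DO} only the definitions and the incidence variety.

The map $\partial_A$ and Theorem \ref{eq} are due to Gelfand, Kapranov and
Zelevinsky (\cite{gkz1} and \cite[Chapter 14, Theorem 3.3]{GKZ}; see also
\cite{SZ}). So are the identity matrix $E$ (compare \cite{AO}) and the plan of
showing that $\det\partial_A$ is a nonzero multiple of the equation of the
degenerate matrices and has the same degree. In \cite{GKZ} that plan requires a
separate computation of the degree and a combinatorial study of $\partial_E$.
The simplification offered here is that one finite set of points gives both the
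degree and the nonvanishing. The interpolation is akin to that of Chen and Louck
\cite{CL}, whose nodes are the subsets of a finite set (see also \cite{KSV}).
Comparing zero sets and degrees is a classical way to prove identities between
resultants, and Theorem \ref{binet} is an analogue of their chain rule
\cite{CMW}.

\section{Notation and preliminaries}

Let $V_0,\dots,V_p$ be complex vector spaces with $\dim V_i=k_i+1$. A matrix
$A\in V_0\otimes\dots\otimes V_p$ is a multilinear map
$V_1^\ch\times\dots\times V_p^\ch\to V_0$. Let $P_k$ be the space of polynomials
of degree at most $k$ in a variable $T$, with basis $1,T,\dots,T^k$. After
choosing bases we regard $A$ as a multilinear map
\[
A\colon P_{k_1}\times\dots\times P_{k_p}\longrightarrow P_{k_0}.
\]

\begin{defin}
The matrix $A$ is \emph{degenerate} if $A(x_1,\dots,x_p)=0$ for some
$x_1,\dots,x_p$, all nonzero. It has \emph{boundary format} if
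$k_0=k_1+\dots+k_p$.
\end{defin}

From now on all formats are boundary formats. Each of them has an
\emph{identity matrix}, the multiplication of polynomials
\[
E(x_1,\dots,x_p)=x_1x_2\cdots x_p .
\]

\begin{remark}\label{facts}
Besides the Nullstellensatz and unique factorization, we use three textbook
facts (see \cite[Chapter 1]{Sh}).
\begin{itemize}
\item[(a)] If $Y$ is projective, the projection $\CC^n\times Y\to\CC^n$ is
Zariski closed.
\item[(b)] Every fibre of a surjective morphism $Z\to D$ of irreducible
varieties has dimension at least $\dim Z-\dim D$.
\item[(c)] An irreducible closed subset of $\CC^n$ of dimension $n-1$ is the zero
set of an irreducible polynomial.
\end{itemize}
\end{remark}

\section{The hyperdeterminant}

Put $m_j=k_1+\dots+k_{j-1}$, so that $m_1=0$ and $m_{p+1}=k_0$. Let
\[
U=S^{m_1}V_1\otimes\dots\otimes S^{m_p}V_p,\qquad
U^+=S^{m_1+1}V_1\otimes\dots\otimes S^{m_p+1}V_p
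\]
be the spaces of forms in $(x_1,\dots,x_p)$ of multidegrees $(m_j)$ and
$(m_j+1)$. Their dimensions are the telescoping products
\[
r=\prod_{j=1}^p\binom{m_{j+1}}{k_j}=\frac{k_0!}{k_1!\cdots k_p!},\qquad
N=\prod_{j=1}^p\binom{m_{j+1}+1}{k_j}=(k_0+1)\,r .
\]
Hence the natural map
\[
\partial_A\colon V_0^\ch\otimes U\longrightarrow U^+,\qquad
\lambda\otimes u\longmapsto(\lambda\circ A)\,u,
\]
is given by an $N\times N$ matrix whose entries are linear in $A$.

Let $S$ be a set of $k_0$ complex numbers. Denote by $X(S)$ the set of
factorizations
\[
\prod_{t\in S}(T-t)=\xi_1\cdots\xi_p,\qquad \xi_j\text{ monic of degree }k_j .
\]
A factorization $\xi=(\xi_1,\dots,\xi_p)$ amounts to an ordered partition
$S=S_1\sqcup\dots\sqcup S_p$ with $|S_j|=k_j$, where $S_j$ is the set of roots of
$\xi_j$. So $X(S)$ has $r$ elements.

\begin{lemma}\label{lagrange}
A form $u\in U$ that vanishes on $X(S)$ is zero.
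\end{lemma}

\begin{proof}
For $\xi\in X(S)$ with partition $(S_j)$, consider the form
\[
u_\xi(x_1,\dots,x_p)=\prod_{j=1}^p\ \prod_{t\in S_1\cup\dots\cup S_{j-1}}x_j(t),
\]
which lies in $U$. Let $\xi'\in X(S)$ have partition $(S'_j)$. Then
$u_\xi(\xi')\neq0$ if and only if $S'_j\subseteq S_j\cup\dots\cup S_p$ for every
$j$. By cardinality this means $S'_p=S_p$, then $S'_{p-1}=S_{p-1}$, and so on;
that is, $\xi'=\xi$. Thus the evaluation map $U\to\CC^{X(S)}$ is onto. Both spaces
have dimension $r$, so it is injective.
\end{proof}

\begin{thm}\label{eq}
The polynomial $\det\partial_A$ is irreducible of degree $N$. It vanishes exactly
when $A$ is degenerate, and $\det\partial_E\neq0$.
\end{thm}

\begin{proof}
Fix distinct numbers $t_0,\dots,t_{k_0}$ and use the values at these numbers as
coordinates on $V_0=P_{k_0}$. Then $A$ is a list of multilinear forms
$(A_0,\dots,A_{k_0})$, and
\[
\partial_A(u_0,\dots,u_{k_0})=\sum_s A_su_s,\qquad
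E_s=x_1(t_s)\cdots x_p(t_s).
\]
Let $X_s=X(\{t_i: i\neq s\})$. A nonzero product $x_1\cdots x_p$ has degree at
most $k_0$. So $X_s$ represents exactly the common zeros in
$Y=\PP^{k_1}\times\dots\times\PP^{k_p}$ of the forms $E_i$ with $i\neq s$, and
$E_s$ vanishes at no point of $X_s$.

\emph{Nonvanishing.} Suppose $\sum_iE_iu_i=0$. Evaluation on $X_s$ shows that
$u_s$ vanishes there, so $u_s=0$ by Lemma \ref{lagrange}. This holds for every
$s$, hence $\det\partial_E\neq0$.

\emph{Divisibility.} Let $\CC^n$ be the space of matrices and
\[
Z=\{(A,[x])\in\CC^n\times Y : A(x)=0\}.
\]
This is a vector bundle of rank $n-k_0-1$ over $Y$, so it is irreducible of
dimension $n-1$. Its image in $\CC^n$ is the set $D$ of degenerate matrices, and
the fibre over $(0,E_1,\dots,E_{k_0})\in D$ is the finite set $X_0$. By Remark
\ref{facts}, $D$ is closed and irreducible of dimension $n-1$, and is the zero
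set of an irreducible polynomial $H$. If $(A,[x])\in Z$, every form in the image
of $\partial_A$ vanishes at $x$, while some monomial in $U^+$ does not. So
$\det\partial_A$ vanishes on $D$, and $H$ divides it. In particular $H(E)\neq0$.

\emph{Degree.} Fix $s$ and replace $E_s$ by a variable multilinear form $g$. The
polynomial
\[
g\longmapsto H(E_0,\dots,E_{s-1},g,E_{s+1},\dots,E_{k_0})
\]
is nonzero at $g=E_s$ and vanishes on the $r$ hyperplanes $g(\xi)=0$,
$\xi\in X_s$. These are distinct, since the tensors
$\xi_1\otimes\dots\otimes\xi_p$ are pairwise nonproportional. So $H$ has degree at
least $r$ in $A_s$. But $\det\partial_A$ has degree $r$ in $A_s$, which occupies
$r$ of its columns. Therefore $(\det\partial_A)/H$ involves no $A_s$, and is a
nonzero constant.
\end{proof}

As in \cite[Definition 3.2]{DO}, the hyperdeterminant is the determinant of
$\partial_A$. To obtain a number we normalize it at the identity matrix.

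\begin{defin}\label{defdet}
The \emph{hyperdeterminant} of $A$ is
$\Det(A)=\det\partial_A/\det\partial_E$.
\end{defin}

\begin{remark}\label{sign}
In the monomial bases this normalization only fixes the sign, which would
otherwise depend on how the monomials are ordered. Indeed, in these bases
$\partial_E$ is an integer matrix. Lemma \ref{lagrange} and the nonvanishing step
are valid over every infinite field, so no prime divides $\det\partial_E$. Hence
$\det\partial_E=\pm1$.
\end{remark}

\begin{remark}
By Theorem \ref{eq}, $\Det$ is the unique irreducible equation of the degenerate
matrices with $\Det(E)=1$. In particular it does not depend on the order of the
variables used to build $\partial_A$.
\end{remark}

\section{The Binet-Cauchy theorem in boundary format}

Let $A$ have format $(k_0+1)\times\dots\times(k_p+1)$ and let $B$ have format
$(l_0+1)\times\dots\times(l_q+1)$, with $k_p=l_0$. Their \emph{convolution}
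$A\ast B$ has entries $\sum_h a_{i_0,\dots,i_{p-1},h}\,b_{h,j_1,\dots,j_q}$. As a
multilinear map it is
\begin{equation}\label{subst}
(A\ast B)(x_1,\dots,x_{p-1},y_1,\dots,y_q)
=A\bigl(x_1,\dots,x_{p-1},B(y_1,\dots,y_q)\bigr).
\end{equation}
It has boundary format, because $k_0=k_1+\dots+k_{p-1}+l_1+\dots+l_q$. By
(\ref{subst}), the convolution of two identity matrices is an identity matrix.

\begin{thm}[Dionisi--Ottaviani]\label{binet}
Let $A$ and $B$ be matrices of boundary format with $k_p=l_0$. If both are
nondegenerate, so is $A\ast B$. Whether or not they are nondegenerate,
\begin{equation}\label{eq:binet}
\Det(A\ast B)=\Det(A)^{\binom{l_0}{l_1,\dots,l_q}}\,
\Det(B)^{\binom{k_0+1}{k_1,\dots,k_{p-1},k_p+1}} .
\end{equation}
\end{thm}

\begin{proof}
Let $A$ and $B$ be nondegenerate and let all the $x_i$ and $y_j$ be nonzero. Then
$B(y_1,\dots,y_q)\neq0$, so the right side of (\ref{subst}) is nonzero. This
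proves the first assertion.

By Theorem \ref{eq}, the polynomial $\Det(A\ast B)$ in the entries of $A$ and $B$
therefore vanishes only where $\Det(A)\Det(B)$ does. By the Nullstellensatz it
divides a power of this product, whose two factors are irreducible. Hence
\[
\Det(A\ast B)=c\,\Det(A)^\alpha\Det(B)^\beta
\]
for a constant $c$ and integers $\alpha,\beta\ge0$. Taking identity matrices
gives $c=1$. As $A\ast B$ is bilinear, comparing degrees in $A$ and in $B$ gives
\[
\alpha\,\frac{(k_0+1)!}{k_1!\cdots k_p!}
=\frac{(k_0+1)!}{k_1!\cdots k_{p-1}!\,l_1!\cdots l_q!}
=\beta\,\frac{(l_0+1)!}{l_1!\cdots l_q!}.
\]
Since $k_p=l_0$, these are the exponents in (\ref{eq:binet}).
\end{proof}

Both exponents are positive, so we also recover \cite[Corollary 4.5]{DO}.

\begin{cor}
For $A$ and $B$ of boundary format, $A\ast B$ is nondegenerate if and only if $A$
and $B$ are both nondegenerate.
\end{cor}

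\begin{remark}
The last variable of $A$ plays no special role. If $l_0=k_j$ for some
$1\le j\le p$, the same proof applies to the substitution of $B$ for $x_j$, with
$k_j$ and $k_p$ exchanged in (\ref{eq:binet}).
\end{remark}

\begin{remark}
By Remark \ref{sign}, $\Det$ has integer coefficients. So (\ref{eq:binet}) holds
for matrices with entries in any commutative ring.
\end{remark}

\end{document}
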